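\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\mult}{mult}

\def\field{\mathbb{K}}
\def\PP{\mathbb{P}}
\def\mm{\mathfrak{m}}

\begin{document}

\title{Symbolic powers of ideals of arbitrary fat points in $\PP^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Harbourne--Huneke Conjecture predicts that $I^{(Nr)} \subset M^{(N-1)r}I^r$ for every ideal $I$ of fat
points in $\PP^N$, where $M$ is the irrelevant ideal. We prove it up to an absolute constant factor in the
exponent of $M$. Over any field, for arbitrary points and multiplicities and for every $r \geq 1$, we show that
$I^{(Nr)} \subset M^{\lceil c_N r\rceil}I^r$, where $c_N>0$ and $c_N \geq N/4-\sqrt{N\log N}$.
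For $e^{o(N)}$ simple points in arbitrary position the coefficient improves to $(1-o(1))N$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\field$ is a field of any characteristic, $N \geq 2$, $R=\field[x_0,\dots,x_N]$ and $M=(x_0,\dots,x_N)$.
We put $M^k=R$ for $k \leq 0$. A \emph{fat points ideal} and its \emph{symbolic powers} are the ideals
$$I=\bigcap_{j=1}^n \mm_{p_j}^{m_j}, \qquad I^{(m)}=\bigcap_{j=1}^n \mm_{p_j}^{mm_j}.$$
Here $p_1,\dots,p_n$ are distinct $\field$-points of $\PP^N$, $\mm_p$ is the homogeneous ideal of $p$, and $m_j \geq 1$.
The point $p_j$ is \emph{simple} if $m_j=1$. For a homogeneous ideal $L$ we write $L_i$ for its part of degree $i$, and
$L_{\leq \kappa}$ for the ideal generated by its forms of degree at most $\kappa$. Logarithms are natural.

Ein, Lazarsfeld and Smith \cite{ELS} and Hochster and Huneke \cite{HoHu} proved that $I^{(Nr)} \subset I^r$.
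The following refinement is \cite[Conjecture 2.1]{HaHu}.

\begin{conjecture}[Harbourne--Huneke]
\label{mainconj}
Every fat points ideal $I \subset R$ satisfies $I^{(Nr)} \subset M^{(N-1)r}I^r$ for each $r \geq 1$.
\end{conjecture}

The exponent of $M$ cannot be increased, already for one simple point.
For simple points in \emph{general} position the Conjecture is now a theorem. It was proved in \cite{HaHu} for $\PP^2$,
by Dumnicki \cite{Dum} for $\PP^3$, by Bisui and Nguyen \cite{BN} for all $N$ and large $r$, and by Malara \cite{Mal} for all $N$ and $r$.
Its numerical consequence, the Chudnovsky Conjecture, was recently proved for arbitrary points by H\`a and Sivakumar \cite{HaSi};
see \cite{PoSz} for positive characteristic. That result concerns only initial degrees, and does not give the containment
when $I$ has generators in several degrees. For the containment itself and \emph{arbitrary} points, the closest earlier
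result is the following case of \cite[Theorem 1.5]{BHM}, which settles Conjecture \ref{mainconj} for simple points in the plane
in characteristic zero.

\begin{theorem}[Bisui--H\`a--Mahato]
\label{bhm}
If $\field$ has characteristic zero and $I \subset R$ is an ideal of simple points, then
$I^{(r(s+N-1))} \subset M^r(I^{(s)})^r$ for all $r,s \geq 1$.
\end{theorem}

The exponent of $M$ in this theorem does not grow with $N$. Our main result gives an exponent of the conjectured order in both $N$ and $r$,
with no assumption on the points, the multiplicities, the power $r$ or the field.

\begin{theorem}
\label{thm1}
For every $N \geq 2$ there is a constant $c_N>0$, depending only on $N$, with
$$c_N \geq \frac{N}{4}-\sqrt{N \log N},$$
such that $I^{(Nr)} \subset M^{\lceil c_N r \rceil}I^r$ for every fat points ideal $I \subset R$ and every $r \geq 1$.
In particular there is an absolute constant $c>0$ such that always
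$$I^{(Nr)} \subset M^{\lceil c(N-1)r \rceil}I^r.$$
\end{theorem}

We do not reach the coefficient $N-1$, so Conjecture \ref{mainconj} itself is not settled here, even in $\PP^3$.
For small $N$ our constant is less than $1$, and Theorem \ref{bhm} is then stronger where it applies.

To state the second result, let $\alpha(I)$ be the least degree of a nonzero form in $I$, and let
$$\gamma(I)=\lim_{m \to \infty} \frac{\alpha(I^{(m)})}{m}=\inf_{m \geq 1} \frac{\alpha(I^{(m)})}{m}$$
be the \emph{Waldschmidt constant} (see \cite[Lemma 2.3.1]{BoHa}). For $n$ simple points we have
$1 \leq \gamma(I) \leq \sqrt[N]{n}$, where the upper bound follows by counting conditions.

\begin{theorem}
\label{thm2}
Let $I \subset R$ be the ideal of any $n$ simple points. Then for all $r,s \geq 1$
$$I^{(r(s+N-1))} \subset M^{\lceil cr \rceil}(I^{(s)})^r, \qquad \text{where } \ c=\frac{\gamma(I)}{\sqrt[N]{n}}\,N-4\sqrt{N \log N}.$$
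\end{theorem}

Harbourne and Huneke ask in \cite[Question 4.2.3]{HaHu} whether this containment holds with $c=N-1$.
If $\log n=o(N)$, Theorem \ref{thm2} gives the asymptotically optimal value $c=(1-o(1))N$, whatever the position of the points.

Both theorems are deduced from Proposition \ref{main}. Theorem \ref{thm1} also gives a bound of Chudnovsky type
for hypersurfaces that must miss a prescribed point.

\begin{proposition}
Suppose that a form $f$ of degree $d$ has multiplicity at least $m \geq 1$ at $p_1,\dots,p_n$ and does not vanish at a point $z$.
Then some form of degree at most $Nd/m-c_N$ vanishes at $p_1,\dots,p_n$ and not at $z$.
\end{proposition}

\begin{proof}
Let $I$ be the ideal of the simple points $p_1,\dots,p_n$. We have $f^N \in I^{(Nm)}$, so by Theorem \ref{thm1} it is a sum of
multiples of products $g_1 \cdots g_m$ of forms in $I$ with $\sum \deg g_i \leq Nd-c_Nm$. One such product does not vanish at $z$.
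Take its factor of least degree.
\end{proof}

The idea of the proof of Theorem \ref{thm1} is as follows. Let $f \in I^{(Nr)}$. We work in characteristic $p$, with $q$ a large power of $p$.
As in \cite{HoHu}, the form $G=f^{\lceil q/r \rceil}$ lies in the Frobenius power $I^{[q]}$.
We would like to express $G$ using only generators of $I$ of low degree. We show instead that this is possible for $bG$, where $b$ is taken from products of
certain large ideals (Propositions \ref{large} and \ref{lower}). Multiplying $r$ such relations would leave an error $b^r$, which is
too big to remove. The main point is to choose the $r$ multipliers jointly, as one polynomial on the $r$-fold product whose leading
coefficient along the diagonal does not grow with $r$ (Proposition \ref{average}).

Several ingredients have a history. Passing to a product and restricting to the diagonal comes from the subadditivity theorem \cite{DEL}.
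Frobenius methods were applied to the Chudnovsky Conjecture in \cite{HaSi} and \cite{DiHa}, and they are combined with initial monomials and convexity in \cite{BHM}.
Multiplying together all members of a basis is the device behind the basis type divisors of \cite{FO}.

\section{Leading coefficients and averaging}

We order monomials lexicographically. The \emph{lowest monomial} of a nonzero polynomial is the smallest one occurring in it.
The lowest monomial of a product is the product of the lowest monomials.
If $w$ is a set of new variables and $H \in R[w]$, we write
$$H=bw^a+\cdots$$
when $b \in R$ (possibly $b=0$) and all other terms involve larger monomials in $w$. In this case, for every $P \in R[w]$,
\begin{equation}
\label{coef}
\text{the coefficient of $w^a$ in $PH$ equals } P|_{w=0} \cdot b.
\end{equation}

In this section we fix an integer $\lambda \geq 1$ and put $t=\lambda/(\lambda+1)$. In a polynomial ring in $v$ variables, give each monomial of
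degree $i$ the \emph{weight} $(1-t)^vt^i$. The weights form a probability distribution, under which the exponent of each variable has mean
$t/(1-t)=\lambda$. For a homogeneous ideal $L$ of this ring put
$$\theta(L)=(1-t)^v \sum_{i \geq 0} t^i \dim_{\field} L_i \in [0,1].$$
This number does not depend on the choice of linear coordinates. It equals the total weight of the lowest monomials of the nonzero forms in $L$.

Let $Y$ be a finite set of points, let $\mu,D \geq 0$ be integers and let $w=(w_0,\dots,w_N)$.
Put $J(\mu)=\bigcap_{p \in Y}\mm_p^{\mu}$, and let $V(\mu,D) \subset R[w]$ be the $R$-module generated by the polynomials $\Gamma(x+w)$,
where $\Gamma \in J(\mu)$ is a form of degree at most $D$. Let
$$A=\{a \in \mathbb{Z}_{\geq 0}^{N+1} : |a| \leq D\},$$
where $|a|$ is the sum of the coordinates. For $a \in A$ define
$$L_a=\{b \in R : \text{there is } H \in V(\mu,D) \text{ with } H=bw^a+\cdots\}.$$
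The module $V(\mu,D)$ is graded by total degree, so $L_a$ is a homogeneous ideal of $R$.

\begin{proposition}
\label{large}
With the above notation,
$$\sum_{a \in A} t^{|a|}\big(1-\theta(L_a)\big)=\sum_{i=0}^{D} t^i \dim_{\field}(R/J(\mu))_i.$$
\end{proposition}

\begin{proof}
The linear forms $x_i$ and $x_i+w_i$ are coordinates on $R[w]$. Hence $V(\mu,D)$ is a free $R$-module with $\dim J(\mu)_i$
generators in each degree $i \leq D$. On the other hand, filtering $V(\mu,D)$ by the lowest monomial in $w$ gives a finite filtration whose
quotients are the ideals $L_a$, shifted by $|a|$. Comparing Hilbert series at $t$ we get
$$\sum_{a \in A} t^{|a|}\theta(L_a)=\sum_{i=0}^D t^i \dim J(\mu)_i.$$
Subtract this from $\sum_{a \in A}t^{|a|}=\sum_{i=0}^D t^i \dim R_i$.
\end{proof}

Now let $r \geq 1$, and let $S$ be the polynomial ring in $r$ sets $x^{(1)},\dots,x^{(r)}$ of $N+1$ variables. We put
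$$x=x^{(1)}, \qquad w^{(i)}=x^{(i)}-x^{(1)} \quad (i=2,\dots,r),$$
so that $S=R[w^{(2)},\dots,w^{(r)}]$. Monomials of $S$ always mean monomials in these new coordinates. They are ordered by comparing the
$w$-parts first and the $x$-parts afterwards.

\begin{proposition}
\label{average}
Let $(L_a)_{a \in A}$ be any finite family of homogeneous ideals of $R$. For each real $T>0$ there are a nonzero form $H \in S$ and
integers $k_a(T)$, $a \in A$, with the following properties:
\begin{enumerate}
\item
every exponent in the lowest monomial of $H$ is at most $T\lambda|A|$,
\item
$H$ lies in the ideal generated by the products $b_1(x^{(1)}) \cdots b_r(x^{(r)})$ with $b_i \in \prod_{a} L_a^{j_{ia}}$,
where $(j_{ia})$ runs over the arrays of integers such that
$$0 \leq j_{ia} \leq T, \qquad \sum_{i=1}^r j_{ia}=k_a(T),$$
\item
$k_a(T)/T \to r\theta(L_a)$ as $T \to \infty$.
\end{enumerate}
\end{proposition}

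\begin{proof}
It is enough to treat a single ideal $L$, since we can then multiply the forms obtained for the ideals $L_a$.

For $0 \leq k \leq r$ let $F^k \subset S$ be the ideal generated by the products $\prod_{i \in U}b_i(x^{(i)})$, where
$U \subset \{1,\dots,r\}$ has $k$ elements and $b_i \in L$. Thus $S=F^0 \supset F^1 \supset \dots \supset F^r$.
Choose a homogeneous basis of $R$ containing a basis of $L$. Its $r$-fold tensor products form a basis of $S$, and $F^k$ is spanned by
those with at least $k$ factors in $L$. Weight these basis elements by degree, as we did for monomials. For each $i$, the elements
whose $i$-th factor lies in $L$ have total weight $\theta(L)$. Counting each basis element once for every factor in $L$ gives
$$\sum_{k=1}^r \theta(F^k)=r\theta(L).$$

Let $\beta$ be a monomial of $S$ and let $\pi(\beta)$ be its weight. Let $k(\beta)$ be the largest $k$ such that $\beta$ is the
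lowest monomial of a form in $F^k$, and choose such a form $H_\beta \in F^{k(\beta)}$.
The monomials with $k(\beta) \geq k$ have total weight $\theta(F^k)$, so
$$\sum_\beta \pi(\beta)k(\beta)=r\theta(L).$$
Put
$$H=\prod_\beta H_\beta^{\lfloor T\pi(\beta) \rfloor}, \qquad k(T)=\sum_\beta \lfloor T\pi(\beta) \rfloor k(\beta).$$
The product has at most $T$ factors, counted with repetition. Its lowest monomial is $\prod_\beta \beta^{\lfloor T\pi(\beta) \rfloor}$.
Each exponent has mean $\lambda$ under $\pi$, which gives (1).

For (2), write each factor $H_\beta$ in terms of the generators of $F^{k(\beta)}$ and expand. In each resulting term, this factor
contributes $k(\beta)$ elements of $L$, at most one in each set of variables $x^{(i)}$.
Finally, (3) follows by dominated convergence, since $0 \leq k(\beta) \leq r$.
\end{proof}

Suppose for the rest of this section that $\field$ has characteristic $p>0$, and let $q$ be a power of $p$.
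For an ideal $L$, the ideal generated by the $q$-th powers of its elements is denoted by $L^{[q]}$. We recall three standard facts.

\begin{lemma}
\label{frob}
Let $L,L' \subset R$ be ideals and let $f \in R$.
\begin{enumerate}
\item
$(L \cap L')^{[q]}=L^{[q]} \cap L'^{[q]}$ and $L^{[q]}:f^q=(L:f)^{[q]}$.
\item
$\mm_z^{(m+N-1)q} \subset (\mm_z^m)^{[q]}$ for every point $z$ and every $m \geq 1$.
\item
If $P \in L^{[q]}$ then $P(x+w) \in L^{[q]}R[w]+(w_0^q,\dots,w_N^q)$. In particular, if all coordinates of $a$ are less than $q$,
then the coefficient of $w^a$ in $P(x+w)$ lies in $L^{[q]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because the Frobenius map of $R$ is flat \cite{Kunz}. The ideal $\mm_z$ is generated by $N$ linear forms, and
$a_1+\dots+a_N \geq (m+N-1)q$ implies $\sum \lfloor a_i/q \rfloor>m-1$. This proves (2).
Part (3) follows from the congruence $g(x+w)^q \equiv g(x)^q$ modulo $(w_0^q,\dots,w_N^q)$.
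\end{proof}

We return to the ideals $L_a$ defined by $Y$, $\mu$ and $D$.

\begin{proposition}
\label{lower}
Let $j_a \geq 0$, $a \in A$, be integers, and put $j=\sum_a j_a$ and $a^*=\sum_a j_a a$. Assume that all coordinates of $a^*$ are less than $q$.
Let $I'$ be a homogeneous ideal and let $F$ be a nonzero form with $F \cdot J(j\mu) \subset I'^{[q]}$. Then
$$F \cdot \prod_{a \in A} L_a^{j_a} \subset (I'_{\leq \kappa})^{[q]}, \qquad \text{where } \ \kappa=\frac{1}{q}\Big(\deg F+\sum_{a \in A} j_a(D-|a|)\Big).$$
\end{proposition}

\begin{proof}
Let $b \in \prod_a L_a^{j_a}$. A product of $j$ elements of $V(\mu,D)$ lies in $V(j\mu,jD)$. Hence there are forms $\Gamma_l \in J(j\mu)$ of degree
at most $jD$ and elements $h_l \in R$ with
$$\sum_l h_l(x)\Gamma_l(x+w)=bw^{a^*}+\cdots.$$
Multiply by $F(x+w)$ and take the coefficient of $w^{a^*}$. By \eqref{coef} we get $Fb=\sum_l h_lQ_l$, where $Q_l$ is the coefficient of
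$w^{a^*}$ in $(F\Gamma_l)(x+w)$. By Lemma \ref{frob}(3) we have $Q_l \in I'^{[q]}$. Moreover $Q_l$ is zero or a form of degree at most
$\deg F+jD-|a^*|=q\kappa$. So it is a combination of $q$-th powers of forms in $I'$ of degree at most $\kappa$.
\end{proof}

\section{Results for fat points in $\PP^N$}

The characteristic is again arbitrary. For $0<\sigma \leq 1$ and $0<y \leq N$ define
\begin{align*}
\eta(y)&=(y+1)\Big(\frac{y}{N+2}\Big)^N e^{N+2-y},\\
c(\sigma,y)&=\sigma y\big(1-\eta(y)\big)-1+\Big(1-\frac{\sigma y}{N+2}\Big)^{N+2}.
\end{align*}

\begin{proposition}
\label{main}
Let $I=\bigcap_{j=1}^n \mm_{p_j}^{m_j}$, let $f$ be a nonzero form of degree $d$, and let $r \geq 1$ and $\nu \geq N$ be integers.
Let $0<\sigma \leq 1$ and $0<y \leq N$, and assume that
$$\rho:=\frac{d}{r\nu\sigma} \geq 1.$$
Let $Y,Z$ be disjoint subsets of $\{p_1,\dots,p_n\}$ such that:
\begin{enumerate}
\item[(a)]
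the ideal $I'=\bigcap_{p_j \in Y \cup Z}\mm_{p_j}^{m_j}$ agrees with $I$ in all degrees at most $d/r$,
\item[(b)]
$|Y| \leq \rho^N$, and $\mult_{p_j}f \geq r\nu \geq r(m_j+N-1)$ for $p_j \in Y$,
\item[(c)]
$(1-1/\rho)\mult_{p_j}f \geq r(m_j+N-1)$ for $p_j \in Z$.
\end{enumerate}
Then $f \in M^kI^r$ for $k=\lceil r\,c(\sigma,y) \rceil$.
\end{proposition}

\begin{proof}
Let $\mathfrak{a}$ be the ideal generated by the products $g_1 \cdots g_r$ of forms in $I$ with $\sum \deg g_i \leq d-k$.
It suffices to show that $f \in \mathfrak{a}$.

\medskip
\emph{Step 1: reduction to positive characteristic.}
Suppose that $\field$ has characteristic zero. Let $\Omega \subset \field$ be a finitely generated ring containing the coordinates of the points and
the coefficients of $f$. After inverting finitely many elements, we may assume that modulo every maximal ideal of $\Omega$ the points remain
well defined and distinct, and $f$ remains nonzero. The multiplicities of $f$ do not decrease under reduction.

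For $i \leq d$, the spaces $I_i$ and $I'_i$ are kernels of matrices over $\Omega$, given by Taylor coefficients at the points.
Inverting a nonzero minor of maximal size in each of them, we obtain bases of these kernels which are defined over $\Omega$ and remain bases after reduction.
Then $\mathfrak{a}_d$ is the column space of a matrix over $\Omega$ whose formation commutes with reduction. In the same way we make the rank of this matrix
constant, both with and without the additional column $f$. Now the hypotheses hold over any residue field of $\Omega$, and $f \in \mathfrak{a}$ holds there
if and only if it holds over $\field$. The residue fields at maximal ideals are finite, so from now on we assume that $\field$ has characteristic $p>0$.

\medskip
\emph{Step 2: choice of $\lambda$.}
For an integer $\lambda \geq 1$ put
$$D=(N+2)\lambda, \qquad \mu=\Big\lfloor \frac{y\lambda}{\rho} \Big\rfloor,$$
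and let $t$, $\theta$, $A$ and $L_a$ be as in Section 2, for the set $Y$. For $a \in A$ put
$$u_a=\max\Big\{0,\ \frac{\mu d}{r\nu}-(D-|a|)\Big\}, \qquad \text{and let} \qquad C(\lambda)=\frac{1}{\lambda|A|}\sum_{a \in A}\theta(L_a)u_a.$$
We claim that
\begin{equation}
\label{limit}
\liminf_{\lambda \to \infty} C(\lambda) \geq c(\sigma,y).
\end{equation}
The number $\mu d/(r\nu\lambda)$ is at most $\sigma y$ and tends to $\sigma y$. For $0 \leq v \leq N+2$, the proportion of $a \in A$ with
$D-|a| \geq v\lambda$ tends to $(1-v/(N+2))^{N+1}$. Therefore
\begin{equation}
\label{first}
\frac{1}{\lambda|A|}\sum_{a \in A}u_a \longrightarrow \int_0^{\sigma y}\Big(1-\Big(1-\frac{v}{N+2}\Big)^{N+1}\Big)dv
=\sigma y-1+\Big(1-\frac{\sigma y}{N+2}\Big)^{N+2}.
\end{equation}
Next, since $|Y| \leq \rho^N$ and $\rho \geq 1$,
$$\dim (R/J(\mu))_i \leq \min\bigg\{\binom{i+N}{N},\ \rho^N\binom{\mu+N-1}{N}\bigg\} \leq \frac{(\min\{i,y\lambda\}+N\rho)^N}{N!}.$$
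As $t^{|a|} \geq t^D$ for $a \in A$, Proposition \ref{large} gives
$$\frac{1}{|A|}\sum_{a \in A}\big(1-\theta(L_a)\big) \leq \frac{t^{-D}}{|A|\,N!}\sum_{i \geq 0}t^i(\min\{i,y\lambda\}+N\rho)^N.$$
We have $t^{-D} \to e^{N+2}$ and $|A|/\lambda^{N+1} \to (N+2)^{N+1}/(N+1)!$. So the right hand side tends to
$$\frac{(N+1)e^{N+2}}{(N+2)^{N+1}}\int_0^\infty \min\{v,y\}^Ne^{-v}\,dv.$$
The function $v^Ne^{-v}$ increases on $[0,N]$, so the integral is at most $(y+1)y^Ne^{-y}$, and the limit is at most $\eta(y)$.
Since $u_a/\lambda \leq \sigma y$, inserting the factors $\theta(L_a)$ in \eqref{first} lowers the limit by at most $\sigma y\,\eta(y)$.
This proves \eqref{limit}.

We have $r\,c(\sigma,y)>k-1$. By \eqref{limit} we can fix $\lambda$ and $0<\varepsilon<1$ such that
\begin{equation}
\label{choice}
(1-\varepsilon)rC(\lambda)>k-1.
\end{equation}

\medskip
\emph{Step 3: a single factor.}
Let $q$ be a large power of $p$, and put
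$$G=f^{\lceil q/r \rceil}, \qquad T=\frac{(1-\varepsilon)q}{\lambda|A|}.$$
We claim that for all integers $0 \leq j_a \leq T$, $a \in A$,
\begin{equation}
\label{single}
G \cdot \prod_{a \in A}L_a^{j_a} \subset (I_{\leq \kappa})^{[q]}, \qquad \text{where } \ \kappa=\frac{d}{r}+\frac{2d}{q}-\frac{1}{q}\sum_{a \in A}j_au_a.
\end{equation}
Replacing $j_a$ by $0$ whenever $u_a=0$ enlarges the left hand side and does not change $\kappa$. So we may assume that $j_a=0$ for these $a$.

By symmetry between the $N+1$ coordinates of $a$ and the number $D-|a|$, each coordinate has mean $D/(N+2)=\lambda$ on $A$.
Hence every coordinate of $\sum_a j_aa$ is at most $T\lambda|A|<q$. Put
$$j=\sum_a j_a, \qquad \ell=\Big\lfloor \frac{j\mu}{r\nu} \Big\rfloor, \qquad F=f^{\lceil q/r \rceil-\ell}.$$
From $j \leq q/\lambda$, $\mu \leq y\lambda/\rho$ and $y \leq N \leq \nu$ we get $\ell \leq q/(r\rho)$. So the exponent of $f$ in $F$ is at least
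$(1-1/\rho)q/r \geq 0$, and $F$ divides $G$.

By (c), the form $F$ has multiplicity at least $(m_i+N-1)q$ at each $p_i \in Z$. By (b), every form in $F \cdot J(j\mu)$ has multiplicity at least
$$r\nu\Big(\frac{q}{r}-\ell\Big)+j\mu \geq \nu q \geq (m_i+N-1)q$$
at each $p_i \in Y$. Thus $F \cdot J(j\mu) \subset I'^{[q]}$, by parts (1) and (2) of Lemma \ref{frob}. Furthermore
$$\deg F+\sum_a j_a(D-|a|) \leq \frac{dq}{r}+2d-\frac{j\mu d}{r\nu}+\sum_a j_a(D-|a|)=q\kappa.$$
Proposition \ref{lower} now gives \eqref{single} with $I'$ in place of $I$. For $q>2dr$ we have $\kappa<(d+1)/r$, so every integer not exceeding
$\kappa$ is at most $d/r$. Then $I'_{\leq \kappa}=I_{\leq \kappa}$ by (a), and \eqref{single} is proved.

\medskip
\emph{Step 4: all factors together.}
Take $H \in S$ and $k_a(T)$ from Proposition \ref{average}. Consider one of the products $b_1(x^{(1)}) \cdots b_r(x^{(r)})$ in part (2) of that
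proposition. By \eqref{single} we have $Gb_i \in (I_{\leq \kappa_i})^{[q]}$, where
$$\sum_{i=1}^r \kappa_i=d+\frac{2rd}{q}-\frac{1}{q}\sum_{a \in A}k_a(T)u_a.$$
This sum is the same for all the products. By Proposition \ref{average}(3) it tends to $d-(1-\varepsilon)rC(\lambda)$ as $q \to \infty$.
By \eqref{choice} it is less than $d-k+1$ for large $q$, and then $I_{\leq \kappa_1} \cdots I_{\leq \kappa_r} \subset \mathfrak{a}$.

Let $W \subset S$ be the ideal generated by all the variables in $w^{(2)},\dots,w^{(r)}$. Applying Lemma \ref{frob}(3) to each $(Gb_i)(x^{(i)})$, we obtain
$$H \cdot G(x^{(1)}) \cdots G(x^{(r)}) \in \mathfrak{a}^{[q]}S+W^{[q]}.$$
Let $w^Bx^E$ be the lowest monomial of $H$. By Proposition \ref{average}(1), all its exponents are at most $(1-\varepsilon)q$.
We have $H=hw^B+\cdots$, where $h \in R$ has lowest monomial $x^E$. Take the coefficient of $w^B$ in the last display. By \eqref{coef},
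$$hG^r \in \mathfrak{a}^{[q]}.$$
Write $G^r=f^{q+r'}$ with $0 \leq r'<r$. By Lemma \ref{frob}(1) we get $hf^{r'} \in (\mathfrak{a}:f)^{[q]}$.

All exponents in the lowest monomial of $hf^{r'}$ are at most $(1-\varepsilon)q+rd$, which is less than $q$ for large $q$. So $hf^{r'} \notin M^{[q]}$.
Hence the homogeneous ideal $\mathfrak{a}:f$ is not contained in $M$, which means that $f \in \mathfrak{a}$.
\end{proof}

\begin{lemma}
\label{numbers}
Let $0<\sigma \leq 1$.
\begin{enumerate}
\item
For all sufficiently small $y>0$ we have $c(\sigma,y)>0$.
\item
If $N \geq 16\log N$, then there is $0<y \leq N$ with
$$c(\sigma,y) \geq \sigma\big(N-2\sqrt{N\log N}-2\big)-1.$$
\end{enumerate}
\end{lemma}

\begin{proof}
As $y \to 0$ we have $y\,\eta(y)=O(y^{N+1})$. Since $N \geq 2$,
$$c(\sigma,y)=\frac{N+1}{2(N+2)}\,\sigma^2y^2+O(y^3),$$
which proves (1).

In (2) the assumption forces $N \geq 10$. Put $\xi=2\sqrt{(\log N)/N}$ and $y=(N+2)(1-\xi)$.
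Then $2/(N+2) \leq \xi \leq 1/2$, so $0<y \leq N$. Using $(1-\xi)e^{\xi} \leq e^{-\xi^2/2}$ we find
$$\eta(y)=(y+1)e^{2\xi}\big((1-\xi)e^{\xi}\big)^N \leq \frac{e(N+1)}{N^2} \leq \frac{3}{N}.$$
Hence $y(1-\eta(y)) \geq y-3 \geq N-N\xi-2$. The last term in the definition of $c(\sigma,y)$ is nonnegative, and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $c_N=c(1/4,y)$, where $y$ is given by Lemma \ref{numbers}(2) if $N>16\log N$, and by Lemma \ref{numbers}(1) otherwise. In the first case
$$c_N \geq \frac{N}{4}-\frac{\sqrt{N\log N}}{2}-\frac{3}{2} \geq \frac{N}{4}-\sqrt{N\log N}>0.$$
In the second case $c_N>0 \geq N/4-\sqrt{N\log N}$. It follows that $c=\inf_N c_N/(N-1)$ is positive.

Let $f \in I^{(Nr)}$ be a nonzero form of degree $d$, and put $\delta=d/r$. Since $f$ has a point of multiplicity at least $Nr$, we have $\delta \geq N$.
We apply Proposition \ref{main} with $\nu=N$ and $\sigma=1/4$, so that
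$$\rho=\frac{4\delta}{N} \geq 4.$$
Let $Z$ be the set of points with $m_j \geq 2$. Condition (c) holds, because $\frac{3}{4}Nm \geq m+N-1$ for all $m,N \geq 2$.

To choose $Y$, put $K=\lfloor \delta \rfloor$ and start from $Y=\varnothing$. As long as $I'_K \neq I_K$, some form in $I'_K$ does not vanish at some
simple point, and we add this point to $Y$. Each step lowers $\dim I'_K$. So the process ends with $I'_K=I_K$ and
$$|Y| \leq \binom{K+N}{N} \leq \prod_{i=1}^N \frac{\delta+i}{i} \leq \Big(\frac{\delta}{N}\Big)^N\binom{2N}{N} \leq \rho^N.$$
Here we used $\delta+i \leq (\delta/N)(N+i)$. Thus (b) holds. If $g \in I'_i$ with $i \leq K$, then $gM^{K-i} \subset I$, and so $g \in I$ because $I$ is saturated.
Thus (a) holds as well, and $f \in M^{\lceil c_Nr \rceil}I^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $\nu=s+N-1$ and $\sigma=\gamma(I)/\sqrt[N]{n} \leq 1$. Let $f \in I^{(r\nu)}$ be a nonzero form of degree $d$.
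Then $d \geq r\nu\gamma(I)$, so $\rho=d/(r\nu\sigma) \geq \sqrt[N]{n}$. Proposition \ref{main} therefore applies to the fat points ideal $I^{(s)}$, with
$Y=\{p_1,\dots,p_n\}$ and $Z=\varnothing$. It gives
$$f \in M^{\lceil r\,c(\sigma,y) \rceil}(I^{(s)})^r \qquad \text{for every } 0<y \leq N.$$
If $N \geq 16\log N$, then Lemma \ref{numbers}(2) provides $y$ with
$$c(\sigma,y) \geq \sigma N-2\sqrt{N\log N}-3 \geq \sigma N-4\sqrt{N\log N}.$$
Otherwise $\sigma N-4\sqrt{N\log N}$ is negative, and Lemma \ref{numbers}(1) suffices.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHM}
S. Bisui, T. H. H\`a, D. Mahato, \emph{Stable Harbourne conjecture and expected resurgence}, arXiv:2612.03012.

\bibitem{BN}
S. Bisui, T. T. Nguyen, \emph{Chudnovsky's conjecture and the stable Harbourne--Huneke containment for general points}, J. Algebra 649 (2024).

\bibitem{BoHa}
C. Bocci, B. Harbourne, \emph{Comparing powers and symbolic powers of ideals}, J. Algebraic Geom. 19 (2010), 399--417.

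\bibitem{DEL}
J.-P. Demailly, L. Ein, R. Lazarsfeld, \emph{A subadditivity property of multiplier ideals}, Michigan Math. J. 48 (2000), 137--156.

\bibitem{DiHa}
T. H. Dinh, T. H. H\`a, \emph{Frobenius dilation of Hilbert function, Demailly's conjecture, and varieties of powers}, arXiv:2609.06767.

\bibitem{Dum}
M. Dumnicki, \emph{Symbolic powers of ideals of generic points in $\PP^3$}, J. Pure Appl. Algebra 216 (2012), 1410--1417.

\bibitem{ELS}
L. Ein, R. Lazarsfeld, K. E. Smith, \emph{Uniform bounds and symbolic powers on smooth varieties}, Invent. Math. 144 (2001), 241--252.

\bibitem{FO}
K. Fujita, Y. Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. 70 (2018), 511--521.

\bibitem{HaSi}
T. H. H\`a, A. Sivakumar, \emph{Polynomial interpolation and the Waldschmidt constant of points in projective space}, arXiv:2608.16040.

\bibitem{HaHu}
B. Harbourne, C. Huneke, \emph{Are symbolic powers highly evolved?}, J. Ramanujan Math. Soc. 28A (2013), 247--266.

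\bibitem{HoHu}
M. Hochster, C. Huneke, \emph{Comparison of symbolic and ordinary powers of ideals}, Invent. Math. 147 (2002), 349--369.

\bibitem{Kunz}
E. Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. 91 (1969), 772--784.

\bibitem{Mal}
G. Malara, \emph{From Demailly's inequality to Harbourne--Huneke containments for general points}, arXiv:2610.08335.

\bibitem{PoSz}
P. Pokora, T. Szemberg, \emph{Demailly's inequality for finite sets of points in positive characteristic}, arXiv:2609.16337.

\end{thebibliography}

\end{document}
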